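\documentclass[a4paper,11pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumerate}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\R}{\mathbb R}

\title[H\"older estimates for time derivatives]{H\"older estimates for time derivatives in normalized parabolic $p$-Laplace equations with $p$ near $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

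\begin{document}

\begin{abstract}
We prove, in every dimension $n\geq2$, that the time derivative of a bounded viscosity solution to the normalized parabolic $p$-Laplace equation is locally H\"older continuous with exponent $1-C(n)|p-2|$ whenever this number lies in $(0,1)$. The main step is a scale-invariant bound for the singular drift of the linearized equation. For $p>2$ close to $2$, a traveling wave shows that the loss in the exponent has the correct order.
\end{abstract}

\maketitle

\section{Introduction}
This paper studies the continuity of the time derivative of bounded viscosity solutions to the normalized parabolic $p$-Laplace equation
\begin{equation}\label{eq:main}
 u_t=\Delta_p^Nu\coloneqq\Delta u+(p-2)\frac{u_iu_j}{|Du|^2}u_{ij}
\end{equation}
in $Q_1=B_1\times(-1,0]$, where $B_1\subset\R^n$, $n\geq2$ and $1<p<\infty$.

The equation arises from tug-of-war games with noise \cite{MPR10}. It is uniformly parabolic, but for $p\neq2$ its coefficients jump at the critical points of $u$. Jin--Silvestre~\cite{JS17} proved that $Du$ is H\"older continuous, and the exponent tends to $1$ as $p\to2$ by Andrade--Santos~\cite{AS22}; see also \cite{WZJ26}. Second derivatives need not be bounded. Indeed, for $p>2$, the optimal gradient H\"older exponent of planar $p$-harmonic functions is
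\begin{equation}\label{eq:gamma}
 \gamma(p)\coloneqq\frac{p+\sqrt{p^2+12p-12}}{6(p-1)}=1-\frac{p-2}{2}+O\bigl((p-2)^2\bigr)
\end{equation}
by Iwaniec--Manfredi~\cite{IM89}. Oh~\cite{Oh26} showed that this is the optimal exponent in each dimension when $p>2$ is close to $2$.

The time derivative behaves better than the Hessian. Its integrability was obtained for certain ranges of $p$ in \cite{HL20,DPZZ20}. Lee--Lian--Yun--Zhang~\cite{LLYZ25} proved that $u_t$ is locally bounded for $u_t=|Du|^\gamma\Delta_p^Nu$ with $\gamma>0$. The closest earlier work is that of Lee--Yun~\cite{LY26}, who established
\begin{equation}\label{eq:LY}
 \|u_t\|_{L^\infty(Q_{1/2})}\leq C(n,p)\|u\|_{L^\infty(Q_1)}
\end{equation}
for \eqref{eq:main} and all $1<p<\infty$. Kim--Kim~\cite{KK26} obtained $L^\infty$ bounds for fully nonlinear equations and for $u_t=\Delta_pu$. For the latter equation, which is in divergence form, H\"older continuity of $u_t$ is studied in \cite{Hol26}. We know of no H\"older estimate for $u_t$ in the case of \eqref{eq:main} with $p\neq2$.

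\medskip

Our main result is such an estimate. It holds in every dimension and on both sides of $p=2$, with no assumption on the critical set.

\begin{theorem}\label{thm:main}
There exists $C_*>1$, depending only on $n$, with the following property. Let $0<|p-2|<1/C_*$ and $\alpha=1-C_*|p-2|$. If $u\in C(Q_1)$ is a bounded viscosity solution to \eqref{eq:main} in $Q_1$, then $u_t$ exists everywhere in $Q_1$, belongs to $C^\alpha_{\mathrm{loc}}(Q_1)$, and satisfies
\begin{equation*}
 \|u_t\|_{C^\alpha(\overline Q_{1/2})}\leq C\|u\|_{L^\infty(Q_1)},
\end{equation*}
where $C>0$ depends only on $n$ and $p$.
\end{theorem}

In particular, $u$ is of class $C^1$ in $(x,t)$, and $\Delta_p^Nu$ extends H\"older continuously across the critical set, even though $D^2u$ may be unbounded there. In view of \eqref{eq:gamma}, the next theorem shows that for $p>2$ the exponent is optimal up to the value of $C_*$.

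\begin{theorem}\label{thm:example}
Let $p>2$ be sufficiently close to $2$. There are a bounded viscosity solution $u$ to \eqref{eq:main} in $Q_1$ and a point of $Q_{1/2}$ at which $u_t$ is not H\"older continuous in $x$ with any exponent larger than $\gamma(p)$.
\end{theorem}

\begin{remark}
It is natural to ask whether $u_t$ is H\"older continuous for every $p\in(1,\infty)$. We neither prove nor disprove this, and $C_*$ is not explicit. We need $|p-2|$ small both to make the drift small in Section~\ref{sec:linear} and in Lemma~\ref{lem:affine}. That lemma is a form of unique continuation. For $n\geq3$ and general $p$ it is, to our knowledge, still unknown whether a nonconstant $p$-harmonic function can vanish on an open set; see \cite{GM14}.
\end{remark}

We now describe the proof of Theorem~\ref{thm:main}. The function $u_t$ solves a linear equation $\cL u_t=0$ whose drift is bounded by $2|p-2||D\nu|$, where $\nu$ is the direction of the regularized gradient. This drift is singular on the critical set, so small $|p-2|$ does not by itself make $\cL$ a perturbation of the heat operator. We measure the drift by the solution of $\cL V=|D\nu|$, that is, by its expected integral along the associated diffusion. This idea comes from Krylov's work on singular drifts \cite{Kry21,Kry26}. If $V=O(r)$ in all cylinders of radius $r$, a two-point maximum principle gives the H\"older estimate.

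The difficulty is to prove that $V=O(r)$. Where $|u_t|$ is bounded below, the Bernstein function of \cite{LY26} gives this up to a factor $\log(1/\varepsilon)$, with $\varepsilon$ the regularization parameter. Such a loss is too large for a H\"older estimate. To remove it, we use that the gradient is close to an affine map at all small scales. If this map vanishes on a set of codimension at least two, a logarithmic barrier shows that the small scales contribute little. The critical case is that of a hyperplane. There we follow the rate at which the gradient approaches a fixed line. As long as this rate is fast, convex functions of the gradient, as in \cite{LLYZ25,LY26}, absorb the drift. At the first scale where it slows down, the transversal part of the gradient vanishes on the hyperplane only in codimension two, and the barrier applies again.

\medskip

Section~\ref{sec:prelim} contains the basic estimates for regularized solutions. The H\"older estimate for $\cL$ is proved in Section~\ref{sec:linear}, and the bound for the drift in Section~\ref{sec:drift}. Theorems~\ref{thm:main} and \ref{thm:example} are proved in Sections~\ref{sec:proof} and \ref{sec:example}.

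\section{Preliminaries}\label{sec:prelim}

\begin{notation}
For $z=(x,t)$, we write $Q_r(z)=B_r(x)\times(t-r^2,t]$ and $Q_r=Q_r(0)$. A \emph{cylinder} is a set of this form, and $\partial_p$ denotes the parabolic boundary. Note that $Q_s(z')\subset Q_{r+s}(z)$ if $z'\in\overline Q_r(z)$. The space $C^\alpha$ consists of the functions that are $\alpha$-H\"older continuous in $x$ and $\alpha/2$-H\"older continuous in $t$. Affine functions depend on $x$ only, and repeated indices are summed from $1$ to $n$. We set
\begin{equation*}
 \kappa\coloneqq|p-2|
\end{equation*}
and, after Proposition~\ref{prop:LY}, assume that $0<\kappa\leq\delta$. The constant $\delta=\delta(n)\leq1/2$ will be decreased finitely many times. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $n$. For the linear parabolic theory we refer to \cite{Lie96}.
\end{notation}

For $\varepsilon>0$, a \emph{regularized solution} in a cylinder $Q$ is a function $u\in C^\infty(\overline Q)$ satisfying
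\begin{equation}\label{eq:reg}
 u_t=a^{ij}u_{ij},\quad\text{where}\quad a^{ij}=\delta_{ij}+(p-2)\nu_i\nu_j,\quad \nu=\frac q{|q|},\quad q=(Du,\varepsilon)\in\R^{n+1}.
\end{equation}
This class is invariant under $u\mapsto Au(x_0+rx,t_0+r^2t)$ for $A,r>0$, with $\varepsilon$ replaced by $Ar\varepsilon$. No estimate below depends on $\varepsilon$. Viscosity solutions are understood in the standard sense, as in \cite[Definition~2.1]{LY26}. Besides \eqref{eq:LY}, we use the following approximation result.

\begin{proposition}[{\cite[Proposition~2.2 and Corollary~2.4]{LY26}}]\label{prop:LY}
Let $1<p<\infty$, and let $u$ be a viscosity solution to \eqref{eq:main} in $Q_1$ with $|u|\leq1$. For $\varepsilon\in(0,1]$, there are solutions $u^\varepsilon\in C^\infty(Q_{7/8})$ to \eqref{eq:reg} such that $|Du^\varepsilon|\leq C(n,p)$ in $Q_{3/4}$ and $u^\varepsilon\to u$ uniformly as $\varepsilon\to0$.
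\end{proposition}

For a regularized solution $u$, the linearized operator is
\begin{equation*}
 \cL\coloneqq\partial_t-a^{ij}\partial_{ij}-b^l\partial_l,\qquad b^l\coloneqq2(p-2)\nu_j\partial_j\nu_l.
\end{equation*}
Differentiating \eqref{eq:reg} gives $\cL u_t=0$ and $\cL q=0$. Hence, for smooth convex $\Psi$,
\begin{equation}\label{eq:convex}
 \cL\Psi(q)=-a^{ij}\langle D^2\Psi(q)\partial_iq,\partial_jq\rangle\leq-\tfrac12\langle D^2\Psi(q)\partial_iq,\partial_iq\rangle.
\end{equation}
We also have $|u_t|\leq C|Dq|$ and $|b|\leq2\kappa|D\nu|$. In particular, for smooth $\varphi$,
\begin{equation}\label{eq:perturb}
 |\cL\varphi-(\partial_t-\Delta)\varphi|\leq\kappa|D^2\varphi|+2\kappa|D\varphi||D\nu|.
\end{equation}

The size of the gradient, its deviation from a line, and its relative distance to affine maps $\ell:\R^n\to\R^{n+1}$ are measured by
\begin{equation*}
 G(Q)\coloneqq\sup_Q|q|,\qquad W(Q)\coloneqq\sup_{z,z'\in Q}|q(z)\wedge q(z')|,\qquad \cE(Q)\coloneqq\frac1{G(Q)}\inf_\ell\sup_Q|q-\ell|.
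\end{equation*}

\begin{lemma}\label{lem:basic}
Let $u$ be a regularized solution in $Q_1$, and write $G=G(Q_1)$.
\begin{enumerate}[\rm(i)]
\item $\osc_{Q_1}u\leq CG$.
\item $\|D^2u\|_{L^{n+3}(Q_{7/8})}+\|q\|_{C^{1/(n+3)}(\overline Q_{7/8})}\leq CG$, and there is a caloric map $h$ in $Q_{7/8}$ with $|q-h|\leq C\kappa G$ in $Q_{7/8}$.
\item If $|q(0)|\geq c_1G$ for some $c_1>0$, then $|D\nu(0)|\leq C(n,c_1)W(Q_1)/|q(0)|^2$.
\item $\|u_t\|_{L^\infty(Q_{1/2})}\leq C(n,p)G$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $G=1$.

(i) The maximum $m(t)$ of $u(\cdot,t)-2|x|^2$ over $\overline B_1$ is attained only at interior points. By the maximum principle, $m(t)-Ct$ is therefore nonincreasing. Since $|m(t)-u(0,t)|\leq1$, and the same argument applies to $-u$, the claim follows.

(ii) The function $F=u_t-\Delta u$ satisfies $|F|\leq\kappa|D^2u|$. For small $\delta$, this term is absorbed in the interior $W^{2,1}_{n+3}$ estimate for the heat equation. Together with (i) and the Sobolev embedding, this gives the first bound. The heat potential $v$ of $F\chi_{Q_{7/8}}$ satisfies $|Dv|\leq C\kappa$ in $Q_{7/8}$, and we take $h=(Du-Dv,\varepsilon)$.

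(iii) By (ii), we have $|q|\geq c_1/2$ in a cylinder whose radius depends only on $n$ and $c_1$, and the coefficients $a^{ij}$ are uniformly H\"older continuous there. The Schauder estimate bounds $D^2u$, and hence $b$, in a smaller cylinder. The interior gradient estimate for $\cL(q\wedge q(0))=0$ now gives
\begin{equation*}
 |q(0)|^2|D\nu(0)|=|Dq(0)\wedge q(0)|\leq C(n,c_1)W(Q_1).
\end{equation*}

(iv) The function $u(x,t)-u(0)+\varepsilon x_{n+1}$ is a classical solution to \eqref{eq:main} in dimension $n+1$. Apply \eqref{eq:LY} and (i).
\end{proof}

The next lemma uses approximation by caloric functions in the manner of Caffarelli~\cite{Caf89}. The point is that the error is measured relative to the local size of the gradient.

\begin{lemma}\label{lem:affine}
There exist $\eta,\sigma,\rho\in(0,1/4)$, depending only on $n$, such that the following holds. If $u$ is a regularized solution in $Q_1$ with $\cE(Q_1)\leq\eta$, then for all $z\in Q_{1/2}$ and $0<r\leq\rho$,
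\begin{equation*}
 \cE(Q_r(z))\leq C(r^\sigma+\kappa)\quad\text{and}\quad G(Q_{\rho r}(z))\geq\rho^{3/2}G(Q_r(z)).
\end{equation*}
\end{lemma}

\begin{proof}
Let $G(Q_1)=1$ and $\cE=\cE(Q_1)$, and let $\ell$ be a best affine approximation. Since $\sup_{B_1}|\ell|\geq1/2$, we have $|\ell|+\|D\ell\|\geq1/4$ at each point of $B_1$, where $\|\cdot\|$ is the operator norm. Take $h$ from Lemma~\ref{lem:basic}(ii). Then $h-\ell$ and its derivatives up to second order are bounded by $C(\cE+\kappa)$ in $Q_{3/4}$.

Fix $z=(x,t)\in Q_{1/2}$ and set $\ell_z(y)=h(z)+Dh(z)(y-x)$. For small $\eta$ and $\delta$, we have $|h(z)|+\|Dh(z)\|\geq1/5$. Thus, for $s\leq1/4$,
\begin{equation*}
 \sup_{Q_s(z)}|\ell_z|\geq\frac s{10}\quad\text{and}\quad\sup_{Q_s(z)}|q-\ell_z|\leq C(\cE s^2+\kappa).
\end{equation*}
We choose $\rho\leq1/400$ small and then decrease $\delta$. For all $s\in[\rho^2,\rho]$, we obtain
\begin{equation*}
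 G(Q_s(z))\geq\frac s{20}\quad\text{and}\quad\cE(Q_s(z))\leq\frac12\cE+C\rho^{-2}\kappa\leq\eta.
\end{equation*}
The hypothesis therefore holds again in $Q_s(z)$. Every $r\leq\rho$ has the form $s\rho^j$ with $s\in[\rho^2,\rho]$ and $j\geq0$, so iteration at the center $z$ proves both claims.
\end{proof}

\section{A H\"older estimate for the linearized equation}\label{sec:linear}
Let $u$ be a regularized solution in a cylinder $Q$ of radius $r$. We define $V_Q\in C^{2,1}(Q)\cap C(\overline Q)$ and the scale-invariant quantity $\cD(Q)$ by
\begin{equation*}
 \cL V_Q=|D\nu|\ \text{ in }Q,\qquad V_Q=0\ \text{ on }\partial_pQ,\qquad\cD(Q)\coloneqq\frac1r\sup_QV_Q.
\end{equation*}
The maximum principle shows that $V_Q\geq0$ and that
\begin{equation}\label{eq:super}
 r\cD(Q)\leq\osc_QV\quad\text{whenever }\cL V\geq|D\nu|\text{ in }Q.
\end{equation}
Taking for $V$ a multiple of $t$, we find in particular that
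\begin{equation}\label{eq:trivial}
 \cD(Q)\leq r\sup_Q|D\nu|.
\end{equation}

\begin{lemma}\label{lem:comparison}
Let $Q$ have radius $r$, and let $\Omega$ be the intersection of $Q$ with a cylinder. Suppose that $F\in C^{2,1}(\Omega)\cap C(\overline\Omega)$ satisfies $\cL F\leq0$, and that $\varphi\in C^\infty(\overline Q)$ satisfies $(\partial_t-\Delta)\varphi\geq0$. Then
\begin{equation*}
 \max_{\overline\Omega}(F-\varphi)\leq\max_{\partial_p\Omega}(F-\varphi)+\kappa\bigl(1+2\cD(Q)\bigr)\sup_Q\bigl(r|D\varphi|+r^2|D^2\varphi|\bigr).
\end{equation*}
\end{lemma}

\begin{proof}
Let $r=1$, and let $A$ denote the last supremum. By \eqref{eq:perturb}, the function $\varphi+\kappa A(t+2V_Q)$ is a supersolution for $\cL$, and the maximum principle applies.
\end{proof}

The following proof adapts the Ishii--Lions method \cite{IL90}, in the form of the reflection coupling of \cite{LR86}.

\begin{lemma}[H\"older estimate]\label{lem:holder}
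There exists $C_0=C_0(n)$ with the following property. Let $u$ be a regularized solution in $Q_1$, let $M\geq1$, and suppose that $\cD(Q)\leq M$ for every cylinder $Q\subset Q_1$. If $1/2\leq\alpha\leq1-C_0\kappa M$, then every $f\in C^\infty(\overline Q_1)$ with $\cL f=0$ satisfies
\begin{equation}\label{eq:holder}
 \|f\|_{C^\alpha(\overline Q_{1/2})}\leq\frac C{1-\alpha}\|f\|_{L^\infty(Q_1)}.
\end{equation}
Moreover,
\begin{equation}\label{eq:ut-uniform}
 \|u_t\|_{L^\infty(Q_{1/2})}\leq CG(Q_1).
\end{equation}
\end{lemma}

\begin{proof}
Note that $\kappa M\leq1/(2C_0)$ is as small as we wish. We may assume that $|f|\leq1$.

\smallskip\noindent\textit{Step 1: The spatial estimate.}
Fix $z_*=(x_*,t_*)\in Q_{3/4}$ and $H\geq512$. For $(x,t),(y,t)\in\overline Q_{1/8}(z_*)$, let
\begin{equation*}
 \Phi=f(x,t)-f(y,t)-H|x-y|^\alpha-512\bigl(|x-x_*|^2+|y-x_*|^2+t_*-t\bigr).
\end{equation*}
Suppose that $\Phi$ has a positive maximum at $(x_0,y_0,t_0)$. Then $(x_0,t_0),(y_0,t_0)\in Q_{1/16}(z_*)$, and $d=|x_0-y_0|$ satisfies $0<d<2/H$. Set $s=d/4$ and $N=Hd^{\alpha-1}\geq H$, and define
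\begin{equation*}
 U_1=V_{Q_s(x_0,t_0)},\qquad U_2=V_{Q_s(y_0,t_0)},\qquad\varphi=\frac{|x-x_0|^2+|y-y_0|^2+t_0-t}{s^2}.
\end{equation*}
For a constant $\Lambda=\Lambda(n)$ to be chosen, consider
\begin{equation*}
 \widetilde\Phi=\Phi-\Lambda\kappa N\bigl(U_1(x,t)+U_2(y,t)+3Ms\varphi\bigr)
\end{equation*}
on the closure of $B_s(x_0)\times B_s(y_0)\times(t_0-s^2,t_0]$. We have $0\leq U_i\leq Ms$, while $\varphi$ vanishes at $(x_0,y_0,t_0)$ and is at least $1$ on the parabolic boundary. Hence $\widetilde\Phi$ attains its maximum at a point $(x,y,t)$ off the parabolic boundary.

At this point, let $e=(x-y)/|x-y|$, $\Sigma_1=a(x,t)^{1/2}$ and $\Sigma_2=a(y,t)^{1/2}(I-2e\otimes e)$. With the standard basis $(e_m)$ of $\R^n$, consider the constant coefficient operator
\begin{equation*}
 \mathcal A=\sum_{m=1}^n(\Sigma_1e_m\cdot D_x+\Sigma_2e_m\cdot D_y)^2+b(x,t)\cdot D_x+b(y,t)\cdot D_y-\partial_t.
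\end{equation*}
At the maximum point, $\mathcal A\widetilde\Phi\leq0$, and $\mathcal A$ acts as $-\cL$ on functions of $(x,t)$ alone or of $(y,t)$ alone. Write $\Xi=|D\nu(x,t)|+|D\nu(y,t)|$. Since $\Sigma_1-\Sigma_2=2e\otimes e+O(\kappa)$ and $d/2\leq|x-y|\leq3d/2$, we have
\begin{equation*}
 \mathcal A\bigl(H|x-y|^\alpha\bigr)\leq\frac Nd\bigl(-c(1-\alpha)+C\kappa^2\bigr)+C\kappa N\Xi.
\end{equation*}
Moreover, $\mathcal A(U_1+U_2)=-\Xi$ and $s|\mathcal A\varphi|\leq C/d+C\kappa\Xi$. The last term of $\Phi$ contributes at most $C+C\kappa\Xi$ in absolute value. Altogether,
\begin{equation*}
 0\geq\frac Nd\bigl(c(1-\alpha)-C\kappa^2-C\Lambda\kappa M\bigr)-C+\kappa N\Xi\bigl(\Lambda-C-C\Lambda\kappa M\bigr).
\end{equation*}
We choose first $\Lambda$ and then $C_0$ large. The last term is then nonnegative, and we obtain $(1-\alpha)H\leq(1-\alpha)N/d\leq C$. Thus $\Phi\leq0$ when $H$ is a large multiple of $1/(1-\alpha)$. Taking $x=x_*$ and $t=t_*$ gives the H\"older estimate in $x$ throughout $Q_{3/4}$.

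\smallskip\noindent\textit{Step 2: The estimate in time.}
By scaling and Step~1, it suffices to show that $\osc_{Q_1}f\leq C$ for every solution with $\osc_{B_1}f(\cdot,t)\leq1$ for all $t$. By \eqref{eq:perturb}, the function $f-4|x|^2-16\kappa V_{Q_1}-Ct$ is a strict subsolution for $\cL$. Since $16\kappa M\leq1$, at each time it is larger at $x=0$ than on $\partial B_1$. We conclude as in Lemma~\ref{lem:basic}(i). This proves \eqref{eq:holder}.

\smallskip\noindent\textit{Step 3: The bound for $u_t$.}
Let $d(z)=\sup\{r:Q_r(z)\subset Q_1\}$ and $N=\sup_{Q_1}d|u_t|<\infty$. Fix $z=(x,t)\in Q_1$ and $\tau\in(0,1/2)$, and set $r=d(z)/2$. Then $|u_t|\leq N/r$ in $Q_r(z)$. By Lemma~\ref{lem:basic}(i), the mean of $u_t(x,\cdot)$ over $(t-\tau^2r^2,t]$ is at most $CG(Q_1)/(\tau r)$ in absolute value. By \eqref{eq:holder} with $\alpha=1/2$, it differs from $u_t(z)$ by at most $C\tau^{1/2}N/r$. Hence $N\leq CG(Q_1)/\tau+C\tau^{1/2}N$, and a small $\tau$ gives \eqref{eq:ut-uniform}.
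\end{proof}

\section{A bound for the drift}\label{sec:drift}
In this section we verify the hypothesis of Lemma~\ref{lem:holder}.

\begin{proposition}\label{prop:drift}
There exist $M\geq1$ and $r_*\in(0,1/2)$, depending only on $n$, such that the following holds after decreasing $\delta$. If $u$ is a regularized solution in $Q_1$ with $\cE(Q_1)\leq\eta$, then $\cD(Q)\leq M$ for every cylinder $Q\subset Q_{r_*}$.
\end{proposition}

We need two barrier lemmas. The first treats cylinders in which the gradient stays within distance $O(S)$ of a line, and at a distance at least of order $S$ from the origin. Its constant does not depend on $S$.

\begin{lemma}\label{lem:gap}
Let $Q$ be a cylinder of radius $r\leq1$, and let $A\geq1$ and $0<S\leq1$. For a unit vector $e\in\R^{n+1}$, write $q=q^1e+q'$ with $q'\perp e$. Suppose that
\begin{equation*}
 S/A\leq|q|\leq A\quad\text{and}\quad|q'|\leq AS\quad\text{in }Q,
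\end{equation*}
and that either $S=1$ or $|u_t|\geq1/A$ in $Q$. Then $r\cD(Q)\leq C(n,A)$.
\end{lemma}

\begin{proof}
In this proof, $C$ may depend on $A$. We claim that
\begin{equation}\label{eq:gap}
 |D\nu|\leq C\left(1+\frac{|Dq'|^2}{S^2}+\frac{S|Dq^1|^2}{S^2+(q^1)^2}\right).
\end{equation}
If $S=1$, this follows from $|D\nu|\leq A|Dq|$. In the other case, we use $|q|D\nu=(I-\nu\otimes\nu)Dq$ and $|(I-\nu\otimes\nu)e|=|q'|/|q|$ to get
\begin{equation*}
 |D\nu|\leq\frac{A|Dq'|}S+\frac{AS|Dq^1|}{|q|^2}.
\end{equation*}
Since $1/A\leq|u_t|\leq C|Dq|$, we have $|Dq^1|\leq C|Dq^1|^2+C|Dq'|^2$. Together with $S^2+(q^1)^2\leq C|q|^2$ and $S\leq1$, this proves \eqref{eq:gap}.

Let $\psi$ solve $\psi''(s)=1/(1+s^2)$ with $\psi(0)=\psi'(0)=0$, so that $0\leq\psi(s)\leq\pi|s|/2$. By \eqref{eq:convex} and \eqref{eq:gap}, the function
\begin{equation*}
 V=C\left(t-\frac{|q'|^2}{S^2}-S\psi\left(\frac{q^1}S\right)\right)
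\end{equation*}
satisfies $\cL V\geq|D\nu|$. Its oscillation is bounded independently of $S$, and \eqref{eq:super} applies.
\end{proof}

The second lemma says that sets of codimension two are negligible.

\begin{lemma}\label{lem:patch}
Let $u$ be a regularized solution in $Q_2$, and let $\Pi\subset\R^n$ be an affine subspace of codimension two. Let $0<s\leq1/2$ and $1\leq M_0\leq M$. Suppose that, for every $z=(x,t)\in\overline Q_1$,
\begin{equation*}
 \cD(Q_s(z))\leq\begin{cases}M&\text{if }\dist(x,\Pi)<2s,\\ M_0&\text{otherwise.}\end{cases}
\end{equation*}
If $\kappa M\leq c(n)$, then $\cD(Q_1)\leq CMs\log(1/s)+CM_0/s$.
\end{lemma}

\begin{proof}
Let $d(x)=\dist(x,\Pi)$ and $\psi=-s\log(s^2+d^2)$. Then
\begin{equation*}
 -\Delta\psi=\frac{4s^3}{(s^2+d^2)^2},\qquad|D\psi|\leq1,\qquad|D^2\psi|\leq\frac Cs,\qquad\osc_{B_1}\psi\leq Cs\log\frac1s.
\end{equation*}
Set $\Psi=\Lambda(M\psi+M_0t/s)$, with $\Lambda=\Lambda(n)$ to be chosen. Let $m$ be the maximum of $V_{Q_1}-\Psi$ over $\overline Q_1$, attained at $z_0=(x_0,t_0)$. It suffices to show that
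\begin{equation}\label{eq:patch}
 m\leq2Ms-\min_{\overline Q_1}\Psi.
\end{equation}
This is clear if $z_0\in\partial_pQ_1$, so we assume otherwise.

Let $M'=M$ if $d(x_0)<2s$, and $M'=M_0$ if not. Since $-\Delta\psi\geq1/(25s)$ where $d\leq3s$, it follows from \eqref{eq:perturb} that, for $\kappa M$ small in terms of $n$ and $\Lambda$,
\begin{equation*}
 \cL\Psi\geq\frac{\Lambda M'}{25s}-\frac12|D\nu|\quad\text{in }Q_s(z_0).
\end{equation*}
In $\Omega=Q_1\cap Q_s(z_0)$, consider
\begin{equation*}
 \Phi=V_{Q_1}-\Psi-2V_{Q_s(z_0)}-\frac{3M'}s\bigl(|x-x_0|^2+t_0-t\bigr).
\end{equation*}
Using \eqref{eq:perturb} again, we find
\begin{equation*}
 \cL\Phi\leq\left(C-\frac\Lambda{25}\right)\frac{M'}s+\left(12\kappa M-\frac12\right)|D\nu|<0
\end{equation*}
if $\Lambda$ is large and $\kappa M$ is small. Now $\Phi(z_0)\geq m-2M's$, whereas $\Phi\leq m-3M's$ on $\partial_pQ_s(z_0)\cap\overline\Omega$. Hence the maximum of $\Phi$ is attained on $\partial_pQ_1$, where $\Phi\leq-\Psi$. This proves \eqref{eq:patch}.
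\end{proof}

We argue by compactness, using the following class of sequences. A subscript $k$ marks the quantities associated with $u_k$.

\begin{definition}
A sequence of regularized solutions $u_k$ in $Q_{R_k}$, with parameters $p_k$ and $\varepsilon_k$, is \emph{admissible with constants $M_k$} if $R_k\to\infty$, $M_k\to\infty$, $\kappa_kM_k\to0$, and
\begin{enumerate}[(a)]
\item $\cE_k(Q)\to0$ uniformly over all cylinders $Q\subset Q_{R_k}$;
\item $\cD_k(Q)\leq M_k$ for all cylinders $Q\subset Q_{R_k}$ of radius at most $1/2$.
\end{enumerate}
\end{definition}

Subsequences of admissible sequences are admissible. So are the sequences obtained by rescaling $Q_{r_k}(z_k)$ to $Q_1$, where $z_k\in\overline Q_1$ and $r_k\leq1$, with $R_k$ replaced by $R_k-1$.

\begin{lemma}\label{lem:admissible}
Every admissible sequence satisfies $\cD_k(Q_1)=o(M_k)$.
\end{lemma}

\begin{proof}
It suffices to prove this along a subsequence, and we pass to subsequences freely. We normalize $G_k(Q_1)=1$.

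\smallskip\noindent\textit{Step 1: Limits.}
An affine map $\ell$ satisfies $\sup_{B_R}|\ell|\leq R\sup_{B_1}|\ell|$ for $R\geq1$. Thus (a) implies that $G_k(Q_R)\leq2R$ for each fixed $R\geq1$ and large $k$. It also implies that $q_k$ converges locally uniformly in $\R^n\times(-\infty,0]$ to an affine map $\ell$ with $\sup_{B_1}|\ell|=1$. The last component of $\ell$ is constant, and the first $n$ components form a gradient.

Suppose that $\cL_kf_k=0$ and that the smooth functions $f_k$ are locally uniformly bounded. By (b) and Lemma~\ref{lem:holder}, a subsequence converges locally uniformly. By Lemma~\ref{lem:comparison}, the limit is a viscosity solution to the heat equation, and hence caloric. In view of \eqref{eq:ut-uniform}, this applies to $\partial_tu_k$. Since $\partial_tu_k-\Delta u_k\to0$ in $L^{n+3}_{\mathrm{loc}}$ by Lemma~\ref{lem:basic}(ii), we obtain
\begin{equation}\label{eq:ut-limit}
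 \partial_tu_k\to\partial_i\ell_i\quad\text{locally uniformly.}
\end{equation}

\smallskip\noindent\textit{Step 2: The zero set of $\ell$ is not a hyperplane.}
In this case, it is contained in an affine subspace $\Pi$ of codimension two. Fix $s\in(0,1/2]$. If $z=(x,t)\in\overline Q_1$ and $\dist(x,\Pi)\geq2s$, then $|q_k|\geq c_s>0$ in $Q_s(z)$ for large $k$, uniformly in $z$. Lemma~\ref{lem:gap} with $S=1$ gives $\cD_k(Q_s(z))\leq C_s$, with $C_s$ independent of $k$ and $z$. By (b) and Lemma~\ref{lem:patch},
\begin{equation}\label{eq:limsup}
 \limsup_{k\to\infty}\frac{\cD_k(Q_1)}{M_k}\leq Cs\log\frac1s,
\end{equation}
and we let $s\to0$.

From now on, the zero set of $\ell$ is a hyperplane. Then $\ell_{n+1}=0$, and the symmetric matrix $(\partial_i\ell_j)$ has rank one. Hence $\ell=\lambda e$, where $e$ is a unit vector and $\lambda$ is a nonconstant affine function, and $\partial_i\ell_i\neq0$. By \eqref{eq:ut-limit}, there is $c_0>0$ such that, for large $k$,
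\begin{equation}\label{eq:wall}
 |\partial_tu_k|\geq c_0\quad\text{and}\quad|q_k|\leq4\quad\text{in }\overline Q_2.
\end{equation}

\smallskip\noindent\textit{Step 3: A hyperplane, under a growth condition.}
Assume in addition that
\begin{equation}\label{eq:growth}
 S_k\coloneqq W_k(Q_1)>0\quad\text{and}\quad W_k(Q_R)\leq R^{5/2}S_k\quad\text{for each $R\geq1$ and all large $k$.}
\end{equation}
Note that $S_k\to0$. Choose $z_k\in\overline Q_1$ such that $e_k\coloneqq q_k(z_k)$ is a unit vector. Changing the signs of $e$ and $\lambda$ if necessary, we may assume that $e_k\to e$. Write $q_k=q_k^1e_k+S_kf_k$ with $f_k\perp e_k$. Then $q_k^1\to\lambda$, $\cL_kf_k=0$, and
\begin{equation*}
 |f_k|=\frac{|q_k\wedge e_k|}{S_k}\leq R^{5/2}\quad\text{in }Q_R.
\end{equation*}
By Step~1, $f_k$ converges to a caloric map $f$. By the Liouville theorem, $f$ is a polynomial of parabolic degree at most two. Moreover, locally uniformly,
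\begin{equation*}
 \frac{|q_k(z)\wedge q_k(z')|}{S_k}\to|P(z,z')|,\quad\text{where }P(z,z')\coloneqq\lambda(z)f(z')-\lambda(z')f(z).
\end{equation*}
Thus $\sup_{Q_1\times Q_1}|P|=1$ and $|P|\leq R^{5/2}$ in $Q_R\times Q_R$.

Let $\lambda_1$ and $f_2$ be the parts of $\lambda$ and $f$ of parabolic degree one and two, respectively. The growth bound forces the part of $P$ of degree three to vanish, that is, $\lambda_1(z)f_2(z')=\lambda_1(z')f_2(z)$ for all $z,z'$. Since $\lambda_1\neq0$ and the degrees differ, this gives $f_2=0$. Hence $f$ is affine. Since $P\neq0$, it is not the product of $\lambda$ and a constant vector, so it does not vanish identically on $\{\lambda=0\}$. The common zeros of $\lambda$ and $f$ therefore lie in an affine subspace $\Pi$ of codimension two.

Fix $s\in(0,1/2]$, and let $z=(x,t)\in\overline Q_1$ with $\dist(x,\Pi)\geq2s$. For large $k$, uniformly in $z$, we have
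\begin{equation*}
 |q_k|\geq S_k\max\{|q_k^1|,|f_k|\}\geq c_sS_k\quad\text{in }Q_s(z).
\end{equation*}
By \eqref{eq:wall} and Lemma~\ref{lem:gap} with $S=S_k$, it follows that $\cD_k(Q_s(z))\leq C_s$. As before, Lemma~\ref{lem:patch} gives \eqref{eq:limsup}.

Steps~2 and 3 together prove the lemma for every admissible sequence satisfying \eqref{eq:growth}.

\smallskip\noindent\textit{Step 4: A hyperplane, in general.}
We mostly omit the index $k$, and constants may now depend on $c_0$. By \eqref{eq:wall} and Lemma~\ref{lem:basic}(i),
\begin{equation}\label{eq:nondeg}
 G(Q_r(z))\geq cr\quad\text{for }z\in\overline Q_1\text{ and }0<r\leq1.
\end{equation}
Let $T=M_k^{1/2}$. For $z\in\overline Q_1$, let $r(z)$ be the largest $r\in(0,1]$ with $W(Q_r(z))\geq Tr^{5/2}$, and set $r(z)=0$ if there is none. By \eqref{eq:wall}, $r(z)\to0$ uniformly as $k\to\infty$. By continuity in $r$,
\begin{equation}\label{eq:stop}
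 W(Q_r(z))\leq Tr^{5/2}\quad\text{for }r(z)\leq r\leq1,\quad\text{with equality at $r=r(z)$ if $r(z)>0$.}
\end{equation}
Consequently, for any points $z_k$ with $r(z_k)>0$, rescaling $Q_{r(z_k)}(z_k)$ to $Q_1$ produces an admissible sequence satisfying \eqref{eq:growth}. The case already proved shows that
\begin{equation*}
 m_k\coloneqq\sup\bigl\{\cD(Q_{r(z)}(z)):z\in\overline Q_1,\ r(z)>0\bigr\}=o(M_k),
\end{equation*}
where $m_k=0$ if the set is empty.

Set $K=\Lambda(1+m_k)$ and $K'=\Lambda T$, with a large constant $\Lambda$ independent of $k$, and let
\begin{equation*}
 \Phi=V_{Q_1}+K|q|+K'|q|^{3/2}.
\end{equation*}
Since $K+K'=o(M_k)$, it remains to show that
\begin{equation}\label{eq:goal}
 \max_{\overline Q_1}\Phi\leq C(K+K').
\end{equation}
Let $z_0=(x_0,t_0)$ be a maximum point. We may assume that $z_0\notin\partial_pQ_1$. Then $\cL\Phi(z_0)\geq0$. Since $|Dq|\geq c$ by \eqref{eq:wall}, it follows from \eqref{eq:convex} that
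\begin{equation}\label{eq:contact}
 |D\nu(z_0)|\geq cK'|q(z_0)|^{-1/2}.
\end{equation}

Put $\theta=2/(2n+1)$ and $c_1=\theta/16$. Suppose that $|q(z_0)|\geq c_1G(Q_r(z_0))$ for some $r\in(0,1]$ with $r\geq r(z_0)$. Then Lemma~\ref{lem:basic}(iii), \eqref{eq:stop} and \eqref{eq:nondeg} give
\begin{equation*}
 |D\nu(z_0)|\leq\frac{CTr^{3/2}}{|q(z_0)|^2}\leq CT|q(z_0)|^{-1/2}.
\end{equation*}
This contradicts \eqref{eq:contact} if $\Lambda$ is large. Since $q$ is continuous and never vanishes, we conclude that $r\coloneqq r(z_0)>0$ and
\begin{equation*}
 |q(z_0)|<c_1G,\quad\text{where }Q\coloneqq Q_r(z_0)\text{ and }G\coloneqq G(Q).
\end{equation*}

Write $y=(x-x_0)/r$. For large $k$, we have $\cE(Q)\leq c_1$ by (a). Thus $|q-Xy|\leq3c_1G$ in $Q$ for some matrix $X$, and necessarily $\|X\|\geq G/2$. There is a unit vector $\xi\in\R^n$ with $|Xy|\geq\|X\||\xi\cdot y|$ for all $y$. The polynomial
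\begin{equation*}
 \varphi=(\xi\cdot y)^2+\theta\left(1-|y|^2+\frac{t-t_0}{r^2}\right)
\end{equation*}
is caloric, with $\varphi(z_0)=\theta$ and $\varphi\leq|\xi\cdot y|$ on $\partial_pQ$. Hence
\begin{equation}\label{eq:boundary}
 \tfrac12G\varphi\leq|q|+3c_1G\quad\text{on }\partial_pQ.
\end{equation}
The function $F=V_{Q_1}-V_Q+K'|q|^{3/2}$ satisfies $\cL F\leq0$ in $\Omega=Q_1\cap Q$. We apply Lemma~\ref{lem:comparison} to $F$ and $-\frac12KG\varphi$. Since $\kappa(1+\cD(Q))\to0$, we find for large $k$ that
\begin{equation}\label{eq:chain}
\begin{aligned}
 \max_{\partial_p\Omega}\left(F+\tfrac12KG\varphi\right)&\geq F(z_0)+8c_1KG-c_1KG\\
 &\geq\Phi(z_0)-rm_k+6c_1KG\geq\Phi(z_0)+5c_1KG.
\end{aligned}
\end{equation}
The last inequality holds by \eqref{eq:nondeg} if $\Lambda$ is large. On the other hand, \eqref{eq:boundary} gives $F+\frac12KG\varphi\leq\Phi(z_0)+3c_1KG$ on $\partial_pQ\cap\overline\Omega$. The maximum in \eqref{eq:chain} is therefore attained on $\partial_pQ_1$. There $V_{Q_1}=0$, so this maximum is at most $C(K+K')$. This proves \eqref{eq:goal}.
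\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:drift}]
Suppose that the statement is false. Then, for each large $k$, there is a regularized solution in $Q_1$ with $\kappa_k\leq k^{-2}$ and $\cE_k(Q_1)\leq\eta$, together with a cylinder $Q_r(z)\subset Q_{k^{-2}}$ such that $\cD_k(Q_r(z))>k$.

If $Q_{kr}(z)$ contains a cylinder of radius at most $r/2$ on which $\cD_k>k$, we replace $Q_r(z)$ by that cylinder and repeat. The radii decrease geometrically, so all the cylinders $Q_{kr}(z)$ that occur lie in $Q_{3/k}$. By \eqref{eq:trivial}, the procedure stops after finitely many steps.

Rescale the last cylinder to $Q_1$. The resulting sequence is admissible with $R_k=M_k=k$. Indeed, (a) follows from Lemma~\ref{lem:affine}, and (b) holds because the procedure has stopped. But $\cD_k(Q_1)>M_k$, which contradicts Lemma~\ref{lem:admissible}.
\end{proof}

\section{H\"older regularity of the time derivative}\label{sec:proof}
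It remains to find a scale at which the gradient is close to an affine map. Above that scale, the gradient decays so fast that the bound \eqref{eq:LY} is sufficient.

\begin{lemma}\label{lem:decay}
There exists $C_1=C_1(n)$ such that the following holds after decreasing $\delta$. Let $\alpha=1-C_1\kappa$, and let $u$ be a regularized solution in $Q_1$ with $G(Q_1)\leq1$. Then
\begin{equation*}
 \osc_{Q_r}u_t\leq C(n,p)r^\alpha\quad\text{for }0<r\leq1/2.
\end{equation*}
\end{lemma}

\begin{proof}
Let $C_1\geq C_0M$ and $K\geq16$ be constants to be fixed, where $C_0$ and $M$ are taken from Lemma~\ref{lem:holder} and Proposition~\ref{prop:drift}. We require $C_1\delta\leq1/2$. Since $|q|\geq\varepsilon$, there is a largest $R\in(0,1]$ with $G(Q_R)\geq KR^{1+\alpha}$. We have $R\leq1/4$ and
\begin{equation}\label{eq:transition}
 G(Q_R)=KR^{1+\alpha},\qquad G(Q_r)\leq Kr^{1+\alpha}\quad\text{for }R\leq r\leq1.
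\end{equation}

\smallskip\noindent\textit{Step 1: The gradient is almost affine in $Q_R$.}
Let $r_j=2^{-j}$, and choose $J\geq0$ with $r_J/8<R\leq r_J/4$. For $0\leq j\leq J$, Lemma~\ref{lem:basic}(ii) gives a caloric map $h_j$ in $Q_{r_j/2}$ such that
\begin{equation*}
 |q-h_j|\leq C\kappa G(Q_{r_j})\leq C\kappa Kr_j^{1+\alpha}.
\end{equation*}
Also $|h_0|\leq C$. The interior estimates for $h_0$ and for the differences $h_j-h_{j-1}$ show that, in $Q_R$,
\begin{equation*}
 |D^2h_J|+|\partial_th_J|\leq C+C\kappa K\sum_{j=1}^Jr_j^{\alpha-1}\leq C+\frac{C\kappa K}{1-\alpha}R^{\alpha-1}.
\end{equation*}
Comparing $q$ with the affine Taylor polynomial of $h_J$ at the origin and using \eqref{eq:transition}, we obtain
\begin{equation*}
 \cE(Q_R)\leq\frac CK+\frac C{C_1}+C\kappa.
\end{equation*}
We fix $K$ and $C_1$ large and then decrease $\delta$, so that $\cE(Q_R)\leq\eta$.

\smallskip\noindent\textit{Step 2: The oscillation of $u_t$.}
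By Lemma~\ref{lem:basic}(iv) and \eqref{eq:transition},
\begin{equation}\label{eq:large}
 \sup_{Q_r}|u_t|\leq C(n,p)\frac{G(Q_{2r})}r\leq C(n,p)r^\alpha\quad\text{for }\frac{r_*R}2\leq r\leq\frac12.
\end{equation}
For smaller radii, we use Step~1 and Proposition~\ref{prop:drift}, which give $\cD(Q)\leq M$ for every cylinder $Q\subset Q_{r_*R}$. Since $\cL u_t=0$ and $1/2\leq\alpha\leq1-C_0\kappa M$, Lemma~\ref{lem:holder} and \eqref{eq:large} yield
\begin{equation*}
 \osc_{Q_r}u_t\leq C(n,p)\left(\frac rR\right)^\alpha\sup_{Q_{r_*R}}|u_t|\leq C(n,p)r^\alpha\quad\text{for }r\leq\frac{r_*R}2.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $C_*=\max\{C_1,1/\delta\}$. We may assume that $|u|\leq1$, and we take $u^\varepsilon$ from Proposition~\ref{prop:LY}. For each $z\in\overline Q_{1/2}$, we apply Lemmas~\ref{lem:basic}(iv) and \ref{lem:decay} to $u^\varepsilon$ in $Q_{1/8}(z)$, after scaling. This gives
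\begin{equation*}
 |u^\varepsilon_t(z)|\leq C(n,p)\quad\text{and}\quad\osc_{Q_r(z)}u_t^\varepsilon\leq C(n,p)r^{1-C_1\kappa}\quad\text{for }r\leq1/16.
\end{equation*}
Since $\alpha=1-C_*\kappa\leq1-C_1\kappa$, the functions $u^\varepsilon_t$ are bounded in $C^\alpha(\overline Q_{1/2})$ uniformly in $\varepsilon$. A subsequence converges uniformly, and its limit is the classical time derivative of $u$. This proves the estimate. The assertion in the rest of $Q_1$ follows by translation and scaling.
\end{proof}

\section{An upper bound for the exponent}\label{sec:example}
We use the following consequence of the hodograph representation in \cite{IM89}; see also \cite{LM16}. If $U$ is a nonconstant planar $p$-harmonic function with $DU(0)=0$, then there is an integer $N\geq1$ such that $|DU(x)|$ is comparable to $|x|^{\gamma_N}$ near the origin, where
\begin{equation*}
 \frac1{\gamma_N}=\frac12\left(\sqrt{(p-2)^2+4(p-1)(1+1/N)^2}-p\right).
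\end{equation*}
Here $\gamma_1=\gamma(p)$. For $p$ close to $2$, we have $\gamma_N\geq\gamma_2>3/2$ whenever $N\geq2$.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
We work in the plane. The general case follows by adding variables on which the solution does not depend.

\smallskip\noindent\textit{Step 1: A traveling saddle.}
For $\varepsilon\in(0,1]$, consider the problem
\begin{equation*}
 \Delta v+(p-2)\frac{v_iv_jv_{ij}}{\varepsilon^2+|Dv|^2}=\kappa\,\partial_1v\quad\text{in }B_2,\qquad v=x_1x_2\quad\text{on }\partial B_2.
\end{equation*}
Freeze the gradient in the coefficients. For small $\kappa$, the Calder\'on--Zygmund estimate shows that the resulting linear problem has a unique solution, with $\|v-x_1x_2\|_{W^{2,3}(B_2)}\leq C\kappa$. The Schauder fixed point theorem in $C^1(\overline B_2)$ therefore gives a solution $v^\varepsilon$ with the same bound, and $v^\varepsilon$ is smooth in $B_2$.

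The function $u^\varepsilon(x,t)=v^\varepsilon(x_1+\kappa t,x_2)$ is a regularized solution in $Q_1$ with $\cE(Q_1)\leq C\kappa\leq\eta$. Along a sequence $\varepsilon\to0$, the functions $v^\varepsilon$ converge in $C^1(\overline B_2)$ to some $v$. By stability, $u(x,t)=v(x_1+\kappa t,x_2)$ is a viscosity solution to \eqref{eq:main}, and
\begin{equation*}
 u_t=\kappa\,\partial_1u.
\end{equation*}
Since $|Dv-(x_2,x_1)|\leq C\kappa$, a degree argument gives a point $x_0\in B_{1/4}$ with $Dv(x_0)=0$. Let $z_0=(x_0,0)$ and $g(r)=\sup_{Q_r(z_0)}|Du|$. For small $\kappa$ we have $g(\rho)>0$, and passing to the limit in Lemma~\ref{lem:affine} gives
\begin{equation}\label{eq:doubling}
 g(\rho r)\geq\rho^{3/2}g(r)>0\quad\text{for }0<r\leq\rho.
\end{equation}

\smallskip\noindent\textit{Step 2: Blow-ups.}
For any sequence $r_j\to0$, set
\begin{equation*}
 u_j(x,t)=\frac{u(x_0+r_jx,r_j^2t)-u(z_0)}{r_jg(r_j)}.
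\end{equation*}
By \eqref{eq:doubling} and Lemma~\ref{lem:basic}(ii), the gradients $Du_j$ are bounded and equicontinuous in $\overline Q_2$. Moreover, $\partial_tu_j=\kappa r_j\partial_1u_j\to0$. A subsequence thus converges in $C^1(\overline Q_2)$ to a stationary viscosity solution $U$, which is $p$-harmonic by \cite{JLM01}. It satisfies
\begin{equation*}
 DU(0)=0\quad\text{and}\quad\sup_{B_{\rho^m}}|DU|\geq\rho^{3m/2}\quad\text{for all integers }m\geq0.
\end{equation*}
Hence $N=1$, and $|DU(x)|$ is comparable to $|x|^{\gamma(p)}$ near the origin.

\smallskip\noindent\textit{Step 3: Conclusion.}
Note that $u_t(z_0)=0$. Suppose that $|u_t(x,0)|\leq A|x-x_0|^\alpha$ near $x_0$, for some $A$ and some $\alpha>\gamma(p)$, and fix $\beta\in(\gamma(p),\alpha)$.

If $\limsup_{r\to0}g(r)/r^\beta>0$, we blow up along radii $r_j$ with $g(r_j)\geq cr_j^\beta$. The limit then satisfies $\partial_1U=0$. A $p$-harmonic function of one variable is affine, which contradicts Step~2.

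Otherwise, $g(r)/r^\beta\to0$ as $r\to0$, and we let $r_j$ maximize this quotient over $(0,1/j]$. Then $g(sr_j)\leq s^\beta g(r_j)$ for $s\leq1$. Hence $|DU(x)|\leq|x|^\beta$ in $B_1$, which again contradicts Step~2.
\end{proof}

\end{document}
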